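\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}

\title{Maximising the number of points of K3 surfaces\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime power $q$, we determine the largest number of rational points that a K3 surface over $\F_q$ can have. The answer is a closed formula in $q$ and $\lfloor 2\sqrt q\rfloor$. Like Serre's formula for curves of genus two, it involves a case distinction governed by the golden ratio. We also determine all point counts of ordinary K3 surfaces close to the Weil bound. Apart from square $q$ and $q=2,3$, the extremal surfaces are reductions of Shioda--Inose partners of abelian surfaces, for which we give integral equations that work in every characteristic.
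\end{abstract}

\section{Motivation, overview and main results}

How many rational points can a variety of a given type have over the finite field $\F_q$? The Weil conjectures give an upper bound, but they do not say how close to it one can get. For elliptic curves the answer follows from the work of Deuring and Waterhouse \cite{Wa}, and for curves of genus two it was found by Serre \cite{Se}. Genus three is already much harder \cite{La}. Tsfasman took up the question for surfaces \cite{Ts}, and the case of abelian surfaces is treated in \cite{AHL}. In this paper we settle it for K3 surfaces.

Let $q=p^n$ with $p$ prime, and let $N_q$ be the maximum of $\#X(\F_q)$ over all K3 surfaces $X$ over $\F_q$. Deligne's theorem \cite{De} gives
\begin{equation}\label{weil}
N_q\le q^2+22q+1 .
\end{equation}
Equality holds if $q$ is a square, as one sees from the supersingular surfaces of Sch\"utt \cite{Sch}. For non-square $q$ we know of no earlier determination of $N_q$, beyond what might be read off from tables for the smallest fields.

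Much is known about the zeta functions of K3 surfaces. Elsenhans and Jahnel \cite{EJ} derived constraints on them from the Artin--Tate formula, and Auel and Shaikh \cite{AS} have recently strengthened these constraints. Kedlaya and Sutherland \cite{KS} enumerated the candidates over $\F_2$. Taelman \cite{Ta16} and Ito \cite{It} realise candidates after a finite extension of the base field, which does not help with a question about a fixed field. Taelman's description of ordinary K3 surfaces by lattices \cite{Ta20} does work over a fixed field, but its existence part relies on good reduction statements that are delicate in small characteristic. The closest earlier work concerns the opposite extreme: Auel, Engel, Kedlaya and Shaikh \cite{AEKS}, and independently Brandhorst and Takada \cite{BT}, show that a K3 surface without rational points exists over $\F_q$ if and only if $q\le 11$.

Throughout, we set
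\[
m:=\lfloor 2\sqrt q\rfloor,\qquad \vartheta:=\tfrac12(\sqrt5-1).
\]
We put $M(q):=4q$ if $q$ is a square, and $M(q):=2q$ if $q\in\{2,3\}$. For non-square $q\ge5$ we put
\begin{equation}\label{M}
M(q):=\begin{cases}
m^2&\text{if } p\nmid m,\\
m^2-m-1&\text{if } p\mid m \text{ and } 2\sqrt q-m>\vartheta,\\
(m-1)^2&\text{otherwise.}
\end{cases}
\end{equation}
Our results are as follows.
\begin{enumerate}
\item The formula
\[
\boxed{\;N_q=q^2+18q+1+M(q)\;}
\]
for every prime power $q$ (theorem \ref{main}). All three cases of \eqref{M} occur, for instance for $q=5$, $2^7$ and $2^{11}$, respectively.
\item A description of the values just below the maximum (theorem \ref{spectrum}). Let $\delta$ be a positive integer prime to $p$ with $\delta<\min(q,3q^{2/3})$. Then some K3 surface over $\F_q$ has exactly $q^2+22q+1-\delta$ points if and only if there is an integer $s$ with
\[
2\sqrt{4q-\delta}\;\le\; s\;<\;4\sqrt q-\frac{\delta}{2\sqrt q}.
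\]
For prime $q\ge 29$, this determines all point counts within $3q^{2/3}$ of the bound \eqref{weil}.
\item The proof that for non-square $q\ge5$, all surfaces with $N_q$ points have the same zeta function (corollary \ref{structure}). Their Picard number is $20$, except in the second case of \eqref{M}, where the N\'eron--Severi lattice has rank $18$ and discriminant $-5$.
\item Equations with good reduction for the Shioda--Inose partners of products and Jacobians with good ordinary reduction, including residue characteristics $2$ and $3$ (proposition \ref{integral}).
\end{enumerate}

The main text has two parts. Section \ref{sec:upper} proves the upper bound, and section \ref{sec:construct} constructs surfaces that attain it. Appendix \ref{app:zeta} states the known facts (Z1)--(Z5) about K3 surfaces over finite fields that we use. Appendix \ref{app:models} contains the calculations with Weierstrass equations. No step relies on a computer.

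\section{K3 surfaces with many points}\label{sec:upper}

In this section we bound the number of points from above. In subsection \ref{sub:defect}, we encode the Frobenius eigenvalues of a K3 surface in a polynomial with positive real roots. In subsection \ref{sub:pairs}, we show that for a surface with many points, this polynomial is governed by two real numbers that behave like the Frobenius traces of an abelian surface. Subsection \ref{sub:bound} excludes three borderline cases and deduces the bound.

\subsection{The defect}\label{sub:defect}

Let $X$ be a K3 surface over $\F_q$, let $\ol X$ be its base change to $\ol\F_q$, and fix a prime $\ell\ne p$. The \textsc{eigenvalues} of $X$ are the $22$ eigenvalues $\gamma$ of the geometric Frobenius on $H^2(\ol X,\Q_\ell(1))$. By (Z1) they lie on the unit circle. By the trace formula, the \textsc{defect} of $X$ is
\begin{equation}\label{defect}
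\delta(X):=q^2+22q+1-\#X(\F_q)=q\sum_\gamma(1-\operatorname{Re}\gamma).
\end{equation}
In particular, $\delta(X)\ge 2q$ if $-1$ is an eigenvalue.

If $-1$ is not an eigenvalue, then the eigenvalues other than $1$ form $k\geq0$ pairs $\gamma_i^{\pm1}$. We then set
\[
x_i:=2-\gamma_i-\gamma_i^{-1}\in(0,4),\qquad Q_X(x):=q\prod_{i=1}^k(x-x_i).
\]
By (Z1) and Gauss's lemma, $Q_X$ has integer coefficients, and $\delta(X)=q\sum x_i$. Part (i) of the next lemma is due to Elsenhans and Jahnel \cite{EJ}. Part (ii) adapts Serre's argument for curves \cite{Se}.

\begin{Lemma}\label{square}
Assume that $-1$ is not an eigenvalue of $X$.
\begin{enumerate}
\item[\rm(i)] The integer $Q_X(4)$ is a square. In particular, $k\ge1$ if $q$ is not a square.
\item[\rm(ii)] If $k\ge1$, then $\delta(X)\ge k\,q^{1-1/k}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $X'$ be the base change of $X$ to $\F_{q^2}$. By (Z3), $\NS(X)$ has finite index in $\NS(X')$, so the two discriminants differ by a square. Dividing the formula (Z4) for $X'$ by that for $X$ therefore shows that $q\prod_{\gamma\ne1}(1+\gamma)=Q_X(4)$ is a square. This proves (i).

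Since $q\prod x_i$ is a positive integer, we have $\prod x_i\ge q^{-1}$. Now (ii) follows from the inequality between arithmetic and geometric means.
\end{proof}

\subsection{Admissible pairs}\label{sub:pairs}

We call a pair of integers $(s,P)$ with $s\ge0$ \textsc{admissible} if $z^2-sz+P$ has real roots $u_-\le u_+$ in the open interval $(-2\sqrt q,2\sqrt q)$. We write $D:=s^2-4P$.

\begin{Proposition}\label{pair}
Let $X$ have defect $\delta$ with $0<\delta<\min(2q,3q^{2/3})$. Assume that $q$ is not a square or that $p\nmid\delta$. Then there is an admissible pair $(s,P)$ with $P=4q-\delta$, such that
\[
Q_X(x)=qx-\delta\quad\text{if } D=0,\qquad\qquad Q_X(x)=qx^2-\delta x+D\quad\text{if } D>0 .
\]
\end{Proposition}

\begin{proof}
Since $\delta<2q$, the polynomial $Q_X$ is defined. Lemma \ref{square}(ii) gives $k\in\{1,2\}$.

If $k=1$, then $4q-\delta=Q_X(4)=u^2$ with an integer $0\le u<2\sqrt q$. We take $(s,P)=(2u,u^2)$.

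If $k=2$, write $x_i=4\sin^2\theta_i$ with $0<\theta_i<\pi/2$. By lemma \ref{square}(i),
\[
s:=\sqrt{Q_X(4)}=4\sqrt q\,\cos\theta_1\cos\theta_2
\]
is an integer. With $P:=4q-\delta$ we have $Q_X(4)=4P+Q_X(0)$. Hence
\[
D=Q_X(0)=16q\sin^2\theta_1\sin^2\theta_2>0,\qquad u_\pm=2\sqrt q\,\cos(\theta_1\mp\theta_2).
\]
Thus $-2\sqrt q<u_-<u_+\le2\sqrt q$, and it remains to exclude $u_+=2\sqrt q$. If $q$ is not a square, this equality would force the conjugate $u_-$ to be $-2\sqrt q$. If $q$ is a square, then $u_\pm$ would be integers with $p\mid u_+$, so that $p$ would divide $P$ and $\delta$.
\end{proof}

Maximising the number of points thus leads to maximising $P$ among admissible pairs.

\begin{Lemma}\label{list}
Every admissible pair is of one of the following types:
\begin{enumerate}
\item[\rm(a)] $D=0$, and $P=u^2$ with an integer $0\le u\le m$;
\item[\rm(b)] $s=2m-1$, $D=1$ and $P=m^2-m$;
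\item[\rm(c)] $s=2m-1$, $D\ge5$ and $P\le m^2-m-1$;
\item[\rm(d)] $s\le2m-2$, $D>0$ and $P<(m-1)^2$.
\end{enumerate}
Type {\rm(c)} occurs if and only if $2\sqrt q-m>\vartheta$, and then $(2m-1,\,m^2-m-1)$ is admissible.
\end{Lemma}

\begin{proof}
The case $D=0$ is clear. If $D>0$, then $m+1-u_+$ and $m+1-u_-$ are distinct positive numbers whose product is an integer. Their sum $2m+2-s$ therefore exceeds $2$, so $s\le2m-1$. The list now follows from $4P=s^2-D$, because $D\equiv1\pmod 4$ for odd $s$. In type (c) we have $u_+\ge m+\vartheta$, with equality for $D=5$. This proves the last claim.
\end{proof}

\subsection{The upper bound}\label{sub:bound}

If $p$ divides $m$, then the two best candidates of lemma \ref{list} fail for a $p$-adic reason.

\begin{Lemma}\label{newton}
Let $q\ge5$ be a non-square with $p\mid m$. Then no K3 surface $X$ over $\F_q$ has
\[
Q_X(x)=qx-(4q-m^2)\qquad\text{or}\qquad Q_X(x)=qx^2-(4q-m^2+m)x+1 .
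\]
\end{Lemma}

\begin{proof}
Let $v$ be a $p$-adic valuation on $\ol\Q$ with $v(q)=1$. We first show that $0<v(m)<\frac12$. Since $n$ is odd, $v(m)\ge\frac12$ would make $m$ a multiple of the integer $\sqrt{pq}$. From $m<2\sqrt q$ we would get $p\le3$ and $m=\sqrt{pq}$. Then $(2-\sqrt p)\sqrt q<1$, which holds only for $q\in\{2,3\}$.

If $v(\gamma_i)\ne0$, then $v(x_i)=-|v(\gamma_i)|$, and otherwise $v(x_i)\ge0$. By (Z2), if exactly $h\geq 1$ roots of $Q_X$ have negative valuation, then each of them has valuation $-1/h$. But the only root of the first polynomial has valuation $2v(m)-1\in(-1,0)$. The roots of the second have the distinct negative valuations $v(m)-1$ and $-v(m)$.
\end{proof}

For $q=3$ the best candidate passes this test. It fails because of the way in which the N\'eron--Severi lattice would have to be glued from its Frobenius-stable sublattices. Obstructions of this kind are studied systematically in \cite{AS}.

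\begin{Lemma}\label{three}
No K3 surface $X$ over $\F_3$ has $Q_X(x)=3x-3$.
\end{Lemma}

\begin{proof}
The eigenvalues of $X$ would be $1$, twenty times, and the two primitive sixth roots of unity. By (Z3), $\Lambda:=\NS(\ol X)$ has rank $22$, and Frobenius acts on it by an isometry $F$ with $(F-1)(F^2-F+1)=0$. Since $(F^2-F+1)-F(F-1)=1$, there is no glue between the two kernels. In other words, $\Lambda$ is the orthogonal direct sum of $\NS(X)$ and $L:=\ker(F^2-F+1)$.

The even lattice $L$ has rank $2$ and an isometry of order $6$. It is orthogonal to an ample class, hence negative definite. Therefore $L\cong A_2(-j)$ for some integer $j\ge1$, with discriminant group $\Z/j\times\Z/3j$. By (Z5) this group is killed by $3$, so $j=1$. Thus a class of square $-2$ is orthogonal to an ample class. This is impossible, because by Riemann--Roch the class or its negative is effective.
\end{proof}

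Let $\delta_q:=4q-M(q)$ denote the defect that we claim to be minimal. We check that it lies in the range where proposition \ref{pair} applies.

\begin{Lemma}\label{size}
For $q\in\{2,3\}$ we have $\delta_q=2q<3q^{2/3}$. For non-square $q\ge5$ we have $p\nmid\delta_q$ and $0<\delta_q<\min(q,3q^{2/3})$.
\end{Lemma}

\begin{proof}
Only the last inequality needs an argument. We use $4q\le(m+1)^2-1$.

If $p\nmid m$, then $\delta_q\le2m<4\sqrt q$, which suffices for $q\ge16$. For $q=5,7,8,11,13$ we have $\delta_q=4,3,7,8,3$, respectively, and $q<3q^{2/3}$.

If $p\mid m$, then $\delta_q\le4q-(m-1)^2<4m<8\sqrt q$, which suffices for $q\ge360$. Here $q$ is not prime, since $m<q$. The remaining non-squares are $q=8,27,32,125,128,243,343$, with $m=5,10,11,22,22,31,37$. Only $q=128$ has $p\mid m$. In this case $2\sqrt q-m=0.627\ldots>\vartheta$, and $\delta_q=51<76<3q^{2/3}$.
\end{proof}

\begin{Proposition}\label{upper}
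Every K3 surface $X$ over $\F_q$ has $\delta(X)\ge\delta_q$.
\end{Proposition}

\begin{proof}
For square $q$ this is \eqref{weil}. Let $q$ be a non-square, and assume that $\delta(X)<\delta_q$. By lemmas \ref{square}(i) and \ref{size}, proposition \ref{pair} applies. It yields an admissible pair with $P>M(q)$. We compare this pair with lemma \ref{list}.

If $p\nmid m$ or $q=2$, then $M(q)=m^2$, and there is no such pair. If $q=3$, then $m=3$ and $M(q)=6$. The only such pair is $(6,9)$, which lemma \ref{three} excludes. If $q\ge5$ and $p\mid m$, then the only such pairs are $(2m,m^2)$ and $(2m-1,m^2-m)$, which lemma \ref{newton} excludes.
\end{proof}

\section{Constructing K3 surfaces with many points}\label{sec:construct}

An admissible pair $(s,P)$ with $p\nmid P$ determines an isogeny class of ordinary abelian surfaces $A_0$ over $\F_q$, on whose second cohomology Frobenius has trace $2q+P$. It is natural to try the Kummer surface. For odd $p$, it has
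\[
q^2+2q+1+P+q\cdot\#A_0[2](\F_q)
\]
points, since Frobenius permutes the sixteen exceptional curves as it permutes the points of $A_0[2]$. This gives the desired defect $4q-P$ only if all of $A_0[2]$ is rational, which the pair $(s,P)$ usually forbids.

We therefore pass to the Shioda--Inose partner \cite{SI,Mo}. It receives the same transcendental cohomology from the abelian surface, but the root lattice $A_1^{16}$ is replaced by $E_8\oplus E_8$ or $E_8\oplus E_7$. The diagrams $E_8$ and $E_7$ have no symmetries, so Frobenius has almost no room to act on the exceptional curves.

In subsection \ref{sub:family}, we give integral equations for these surfaces. In subsection \ref{sub:galois}, we determine the Galois action for a generic lift to characteristic zero. Subsection \ref{sub:reduce} carries this information to the reduction, and subsection \ref{sub:main} collects the results. Constructing K3 surfaces over finite fields by reduction is also the strategy of \cite{Ta16,Sch}, and good reduction of Shioda--Inose surfaces of product type away from $2$ and $3$ was studied by Matsumoto \cite{Ma}.

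\subsection{Shioda--Inose surfaces over the Witt ring}\label{sub:family}

Consider the equation
\begin{equation}\label{W}
y^2+A_1xy+A_3y=x^3+A_2x^2+\Bigl(A_4+\frac ct\Bigr)x+A_6+\frac dt+et ,
\end{equation}
and put
\begin{equation}\label{B}
B_2:=A_1^2+4A_2,\qquad B_4:=A_1A_3+2A_4,\qquad B_6:=A_3^2+4A_6 .
\end{equation}
Replacing $(x,y)$ by $(x/t^2,y/t^3)$ gives a Weierstrass equation with coefficients
\begin{equation}\label{coeff}
A_1t,\qquad A_2t^2,\qquad A_3t^3,\qquad ct^3+A_4t^4,\qquad dt^5+A_6t^6+et^7 .
\end{equation}
We view these as sections of $\OO_{\mathbb P^1}(2i)$ for $i=1,2,3,4,6$. Over any base ring they define a flat projective family of Weierstrass surfaces.

\begin{Lemma}\label{isK3}
Consider \eqref{W} over a field. Assume that $e\ne0$, that exactly one of $c,d$ is non-zero, and that $B_2\ne0$ if the characteristic is $2$ or $3$. Then the Weierstrass surface has only rational double points, and its minimal resolution is an elliptic K3 surface. The fibre at $t=\infty$ has type $II^*$. The fibre at $t=0$ has type $III^*$ if $c\ne0$, and type $II^*$ if $d\ne0$.
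\end{Lemma}

\begin{proof}
The discriminant of \eqref{W} is not identically zero. Indeed, its coefficient of $t^2$ is $-432e^2$, and in characteristic $2$ or $3$ its coefficient of $t$ is $-B_2^3e$.

Tate's algorithm \cite{Tate}, applied to the orders of vanishing in \eqref{coeff}, shows that the equation is minimal at $0$ and $\infty$, with the stated fibre types. These two fibres account for at least $19$ of the $24$ zeros of the discriminant. A point where the equation is not minimal would need $12$ further zeros. Hence the equation is minimal everywhere. The singularities are therefore rational double points, and the canonical bundle formula shows that the resolution is a K3 surface.
\end{proof}

Let $\OO$ be the ring of Witt vectors of $\F_q$, let $K$ be its fraction field, and fix an isomorphism $\ol K\cong\C$. We write $T(\cdot)$ for the transcendental lattice of a complex surface. A K3 surface $X$ is a \textsc{Shioda--Inose partner} of an abelian surface $A$ if there is a rational map $X\dashrightarrow\Km(A)$ of degree $2$ that induces a Hodge isometry $T(X)(2)\cong T(\Km(A))$. Since also $T(A)(2)\cong T(\Km(A))$, there is then a Hodge isometry $T(A)\cong T(X)$ induced by an algebraic correspondence with rational coefficients \cite{SI,Mo}.

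\begin{Proposition}\label{integral}
Let $A$ be an abelian scheme over $\OO$ with ordinary reduction. Assume that $A$ is a product of two elliptic curves, or the Jacobian of a smooth curve $y^2+h(x)y=f(x)$ of genus two. Then there is an equation \eqref{W} over $\OO$ which satisfies the hypotheses of lemma \ref{isK3} both over $K$ and over $\F_q$, and whose K3 surface over $\ol K$ is a Shioda--Inose partner of $A_{\ol K}$.
\end{Proposition}

The proof rewrites the equations of Inose and Kumar. It is given in appendix \ref{app:models}.

\subsection{The Galois action for a generic lift}\label{sub:galois}

Let $A_0$ be an ordinary abelian surface over $\F_q$ which is a product of two elliptic curves or the Jacobian of a curve of genus two. Fix a lift $\varphi\in\Gal(\ol K/K)$ of the geometric Frobenius.

\begin{Lemma}\label{generic}
There is a flat projective family $\mathcal Y$ over $\OO$, given by an equation as in proposition \ref{integral} or by its unramified quadratic twist, with the following property. Let $X$ be the minimal resolution of the generic fibre. Then the eigenvalues of $\varphi$ on $H^2(X_{\ol K},\Q_\ell(1))$ are $1$, sixteen times, and the six eigenvalues of Frobenius on $H^2(\ol A_0,\Q_\ell(1))$.
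\end{Lemma}

\begin{proof}
Lift the coefficients of the two Weierstrass equations, or of the equation $y^2+hy=f$, to elements of $\OO$ that are algebraically independent over $\Q$. This is possible because every residue class is uncountable. Let $A$ be the resulting abelian scheme, and let $\mathcal Y$ be the family of proposition \ref{integral}.

Over $\ol K$, the surface $A$ is a product of non-isogenous elliptic curves without complex multiplication, or it has endomorphism ring $\Z$. Its Hodge group is accordingly $\mathrm{SL}_2\times\mathrm{SL}_2$ or $\mathrm{Sp}_4$ \cite{MZ}. Hence $T(A)$ has rank $4$ or $5$, and the only Hodge isometries of $T(A)_\Q$ are $\pm1$.

It follows that $\NS(A_{\ol K})_\Q$ is spanned by the two factors or by the theta class. Likewise, $\NS(X_{\ol K})_\Q$ has dimension $18$ or $17$, so it is spanned by the zero section and the components of the fibres at $0$ and $\infty$. The Galois group fixes all of these classes, since the diagrams $E_8$ and $E_7$ have no symmetries.

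Let $\Gamma$ be a correspondence over $\ol K$ that induces the isometry $T(A)\cong T(X)$, and let $\sigma\in\Gal(\ol K/K)$. The conjugate correspondence ${}^\sigma\Gamma$ acts on $\ell$-adic cohomology as $\sigma\Gamma\sigma^{-1}$. It therefore also induces an isometry between the transcendental parts. Being algebraic, it is a morphism of rational Hodge structures. Hence it equals $\pm\Gamma$ on $T(A)_\Q$. In particular, the actions of $\varphi$ on the transcendental parts of $X$ and $A$ agree up to a sign.

If this sign is $-1$, we twist $\mathcal Y$ by its fibrewise inversion $\iota$ along the unramified quadratic extension of $\OO$. This does not change the geometric fibres, and it multiplies the action of $\varphi$ by $\iota^*$. Now $\iota^*$ is trivial on $\NS(X_{\ol K})$. It is $-1$ on $T(X)$, because it negates the holomorphic two-form. So we may assume that the sign is $+1$. The claim follows, since $A$ has good reduction $A_0$.
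\end{proof}

\subsection{Reduction to characteristic $p$}\label{sub:reduce}

Let $Y_0$ be the special fibre of $\mathcal Y$, and let $X_0$ be its minimal resolution, a K3 surface over $\F_q$. Let $R\subset\NS(\ol X_0)$ be the root lattice spanned by the exceptional curves. The surface $Y_0$ may have more singular points than the generic fibre. For this reason, we treat $R$ and its orthogonal complement $R^\perp\subset H^2(\ol X_0,\Q_\ell(1))$ separately.

\begin{Lemma}\label{special}
There is an isometry $H^2(X_{\ol K},\Q_\ell(1))\cong H^2(\ol X_0,\Q_\ell(1))$ under which $\varphi$ acts on $R^\perp$ as the Frobenius of $X_0$, and on $R\otimes\Q_\ell$ with finite order.
\end{Lemma}

\begin{proof}
By Artin's theorem on simultaneous resolution \cite{Ar1}, there is a finite extension $K'/K$, with ring of integers $\OO'$, and a smooth proper algebraic space $\mathcal X$ over $\OO'$ with a morphism $\mathcal X\to\mathcal Y_{\OO'}$ which is the minimal resolution on each fibre. Smooth and proper base change for $\mathcal X$ gives the isometry. It is equivariant for $\Gal(\ol K/K')$. This group contains a power of $\varphi$, and it acts on $R$ by permuting the exceptional curves. Thus a power of $\varphi$ is trivial on $R$.

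Pull-back identifies $H^2(\ol Y_0,\Q_\ell(1))$ with $R^\perp$. The resulting map to $H^2(X_{\ol K},\Q_\ell(1))$ is the specialisation map of $\mathcal Y$, followed by pull-back to $X_{\ol K}$. Since $\mathcal Y$ is defined over $\OO$ and $X$ over $K$, this map is equivariant for all of $\Gal(\ol K/K)$. So $\varphi$ preserves $R^\perp$ and acts on it as Frobenius. It then also preserves $R\otimes\Q_\ell$.
\end{proof}

We can now prove a converse to proposition \ref{pair}.

\begin{Proposition}\label{exists}
Let $(s,P)$ be an admissible pair with $p\nmid P$ and $P>3q$. Then there is a K3 surface over $\F_q$ of defect $\delta:=4q-P$.
\end{Proposition}

\begin{proof}
We first find an ordinary abelian surface $A_0$ with Weil polynomial
\[
(z^2-u_+z+q)(z^2-u_-z+q)=z^4-sz^3+(2q+P)z^2-qsz+q^2 .
\]
If $u_\pm$ are integers, then they are prime to $p$. So they are the traces of ordinary elliptic curves over $\F_q$ \cite{Wa}, and we let $A_0$ be the product of these curves. Otherwise the polynomial is irreducible, and by Honda--Tate theory it belongs to a simple ordinary isogeny class of surfaces. By \cite[Theorem 1.2]{HNR}, such a class contains a Jacobian whenever the middle coefficient of its Weil polynomial is positive. We let $A_0$ be such a Jacobian.

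Let $\pi_\pm$ be a root of $z^2-u_\pm z+q$. The eigenvalues of Frobenius on $H^2(\ol A_0,\Q_\ell(1))$ are
\begin{equation}\label{six}
1,\quad1,\quad(\pi_+\pi_-/q)^{\pm1},\quad(\pi_+\ol\pi_-/q)^{\pm1}.
\end{equation}
They satisfy $\sum(1-\operatorname{Re}\gamma)=\delta/q<1$. A full set of conjugates of a root of unity other than $1$ would contribute a positive integer to this sum. So the only root of unity in \eqref{six} is $1$. It occurs four times if $u_+=u_-$, and twice otherwise.

Take $\mathcal Y$ from lemma \ref{generic}, with $X_0$ and $R$ as above. By lemma \ref{special}, all eigenvalues of $\varphi$ on $R\otimes\Q_\ell$ equal $1$, and the remaining eigenvalues of $\varphi$ are those of Frobenius on $R^\perp$. It therefore suffices to prove that the Frobenius of $X_0$ acts trivially on $R$. For then $X_0$ has the same eigenvalues as $\varphi$, and \eqref{defect} gives $\delta(X_0)=\delta$.

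Write $R=R_0\oplus R_1$, where $R_0$ comes from the fibres at $0$ and $\infty$. Frobenius preserves each of these fibres, so it is trivial on $R_0$. The rank of $R_0$ is $16$ for a product and $15$ for a Jacobian. The space $R^\perp$ contains the classes of the zero section and of a fibre. It also carries the eigenvalues in \eqref{six} that differ from $1$.

If $u_+\ne u_-$, it follows that $R$ has rank at most $16$. So $R_1$ is spanned by at most one curve, which Frobenius fixes.

If $u_+=u_-=:u$, then $A_0$ is a product and $R$ has rank at most $18$. So $R_1$ is spanned by at most two curves. Assume that Frobenius interchanges two such curves $C_1$ and $C_2$, and put $w:=C_1-C_2$. Then $w^2\in\{-4,-6\}$. The eigenvalues of $X_0$ are $1$, nineteen times, $-1$, and a pair $\gamma^{\pm1}$ with
\[
q(2-\gamma-\gamma^{-1})=\delta,\qquad q(2+\gamma+\gamma^{-1})=u^2\neq0 .
\]
Let $X_0'$ be the base change of $X_0$ to $\F_{q^2}$. By (Z4), up to rational squares,
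\[
|\disc\NS(X_0)|\equiv2\delta,\qquad|\disc\NS(X_0')|\equiv\delta u^2 .
\]
On the other hand, $\NS(X_0')_\Q$ is the orthogonal sum of $\NS(X_0)_\Q$ and $\Q w$. Hence $|w^2|$ is twice a square, a contradiction.
\end{proof}

\subsection{The largest point counts}\label{sub:main}

Propositions \ref{pair} and \ref{exists} together describe the point counts near the Weil bound.

\begin{Theorem}\label{spectrum}
Let $\delta$ be a positive integer with $p\nmid\delta$ and $\delta<\min(q,3q^{2/3})$. There is a K3 surface over $\F_q$ with exactly $q^2+22q+1-\delta$ rational points if and only if there is an integer $s$ with
\[
2\sqrt{4q-\delta}\;\le\;s\;<\;4\sqrt q-\frac{\delta}{2\sqrt q}.
\]
\end{Theorem}

\begin{proof}
Put $P:=4q-\delta$. By the two propositions, such a surface exists if and only if $(s,P)$ is admissible for some $s\ge0$. The first inequality says that the roots $u_\pm$ are real. In that case $0<u_-\le\sqrt P<2\sqrt q$. Hence $u_+<2\sqrt q$ if and only if $4q-2\sqrt q\,s+P>0$, which is the second inequality.
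\end{proof}

We arrive at our main result.

\begin{Theorem}\label{main}
For every prime power $q$, the maximal number of rational points on a K3 surface over $\F_q$ is
\[
N_q=q^2+18q+1+M(q).
\]
\end{Theorem}

\begin{proof}
By proposition \ref{upper}, it remains to find a surface of defect $\delta_q$.

For every prime $p$, Sch\"utt \cite{Sch} constructs a K3 surface over $\F_p$ whose Picard number over $\F_p$ is $21$. Its eigenvalues are $1$, twenty-one times, and $-1$. Its defect is therefore $2p$ over $\F_p$, and $0$ over every extension of even degree. This settles the cases $q\in\{2,3\}$ and $q$ a square.

For non-square $q\ge5$, take the pair
\begin{equation}\label{best}
(2m,\,m^2),\qquad(2m-1,\,m^2-m-1),\qquad(2m-2,\,(m-1)^2)
\end{equation}
in the three cases of \eqref{M}, respectively. It is admissible; in the second case this is part of lemma \ref{list}. By lemma \ref{size}, it satisfies the hypotheses of proposition \ref{exists}, which provides the surface.
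\end{proof}

\begin{Corollary}\label{structure}
Let $q\ge5$ be a non-square. All K3 surfaces $X$ over $\F_q$ with $N_q$ points have the same zeta function, and they satisfy $\NS(X)=\NS(\ol X)$. In the first and third cases of \eqref{M}, this lattice has rank $20$. In the second case it has rank $18$ and discriminant $-5$, and $\Br(X)=0$.
\end{Corollary}

\begin{proof}
By lemma \ref{size}, proposition \ref{pair} applies to $X$. By lemma \ref{list}, the only admissible pair with $P=M(q)$ is the one in \eqref{best}. This determines $Q_X$, and hence the zeta function. Since $\delta_q<q$, no eigenvalue is a root of unity other than $1$, so (Z3) gives the claims on the Galois action and the rank. In the second case, (Z4) reads $|\Br(X)|\cdot|\disc\NS(X)|=Q_X(0)=5$, where $|\Br(X)|$ is a square.
\end{proof}

\begin{Example}
The first values are as follows.
\[
\begin{array}{c|cccccccccc}
q&2&3&4&5&7&8&9&11&13&128\\\hline
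N_q&45&70&105&132&201&234&280&356&453&19150
\end{array}
\]
Over $\F_5$, the formulas of appendix \ref{app:product}, applied to two copies of $y^2=x^3+2x$, give
\[
y^2=x^3+3x+3(t+t^{-1}).
\]
Its points can be counted by hand. The two fibres of type $II^*$ have $46$ points each. The fibres at $t=\pm1$ are split of type $I_2$, with $10$ points each. The fibres at $t=\pm2$ are the curve $y^2=x^3+3x$, which has $10$ points. The total is $132=N_5$.
\end{Example}

\appendix

\section{Zeta functions of K3 surfaces}\label{app:zeta}

We state the known results that are used in the main text. Let $X$ be a K3 surface over $\F_q$, with eigenvalues $\gamma$ as in subsection \ref{sub:defect}.

\begin{enumerate}
\item[(Z1)] The polynomial $q\prod_\gamma(1-\gamma t)$ has integer coefficients, and all of its complex roots have absolute value $1$. See \cite{De,KS,Ta16}.
\item[(Z2)] Let $v$ be a $p$-adic valuation on $\ol\Q$ with $v(q)=1$. If exactly $h\ge1$ eigenvalues have negative valuation, then each of them has valuation $-1/h$. Here $h$ is the height of $X$. See \cite[Theorem 1]{Ta16}.
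\item[(Z3)] The Tate conjecture holds for $X$. That is, the roots of unity among the eigenvalues are, with multiplicities, the eigenvalues of Frobenius on $\NS(\ol X)$. See \cite{MP,KMP,IIK} and the references there. The sublattice fixed by Frobenius is $\NS(X)$.
\item[(Z4)] The Artin--Tate formula holds, by (Z3) and \cite{Mi}:
\[
q\prod_{\gamma\ne1}(1-\gamma)=|\Br(X)|\cdot|\disc\NS(X)| .
\]
The order of $\Br(X)$ is a square \cite{LLR}.
\item[(Z5)] If $\NS(\ol X)$ has rank $22$, then its discriminant group is killed by $p$ \cite{Ar2}.
\end{enumerate}

\section{Integral forms of the equations of Inose and Kumar}\label{app:models}

In this appendix we prove proposition \ref{integral}. Products are treated in appendix \ref{app:product}, and Jacobians in appendix \ref{app:jacobian}.

\subsection{Products of elliptic curves}\label{app:product}

Let $E$ and $E'$ be elliptic curves over $\OO$ with ordinary reduction. We use the standard quantities $a_i,b_i,c_4,c_6,\Delta,j$ of a Weierstrass equation for $E$ \cite{Tate}, and their primed versions for $E'$. Recall that
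\begin{gather*}
b_2=a_1^2+4a_2,\qquad b_4=a_1a_3+2a_4,\qquad b_6=a_3^2+4a_6,\\
c_4=b_2^2-24b_4,\qquad-c_6=b_2^3-36b_2b_4+216b_6 .
\end{gather*}
By Inose's theorem \cite{In}, in the form given in \cite{Sh}, a Shioda--Inose partner of $E\times E'$ over $\ol K$ is
\[
y^2=x^3-3\alpha x-2\beta+t+\frac1t,\qquad
\alpha^3=\frac{jj'}{1728^2},\quad
\beta^2=\Bigl(1-\frac j{1728}\Bigr)\Bigl(1-\frac{j'}{1728}\Bigr).
\]
Since $j=c_4^3/\Delta$ and $j-1728=c_6^2/\Delta$, rescaling $x$, $y$ and $t$ over $\ol K$ turns this into
\begin{equation}\label{inose}
y^2=x^3-\frac{c_4c_4'}{48}\,x+\frac{c_6c_6'}{864}+\frac{\Delta'}t+\Delta t .
\end{equation}
To remove the denominators, define
\begin{align*}
B_2&:=b_2b_2',\\
B_4&:=b_2^2b_4'+b_2'^2b_4-24b_4b_4',\\
B_6&:=b_2^3b_6'+b_2'^3b_6+2b_2b_2'b_4b_4'-36(b_2b_4b_6'+b_2'b_4'b_6)+216b_6b_6' .
\end{align*}
Multiplying out gives
\begin{equation}\label{ident}
B_2^2-24B_4=c_4c_4',\qquad B_2^3-36B_2B_4+216B_6=c_6c_6' .
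\end{equation}
With $A_1:=a_1a_1'$ and $A_3:=a_1^3a_3'+a_1'^3a_3$, we have
\[
B_2\equiv A_1^2\pmod4,\qquad B_4\equiv A_1A_3\pmod2,\qquad B_6\equiv A_3^2\pmod4 .
\]
Hence \eqref{B} can be solved for $A_2,A_4,A_6\in\OO$. We put $(c,d,e):=(0,\Delta',\Delta)$. By \eqref{ident}, completing the square and the cube in \eqref{W} gives exactly \eqref{inose}.

The elements $d$ and $e$ are units. In characteristic $2$ or $3$, an elliptic curve is ordinary if and only if $b_2\ne0$, so $B_2$ is a unit if $p\le3$. The hypotheses of lemma \ref{isK3} therefore hold over $K$ and over $\F_q$.

\subsection{Jacobians of curves of genus two}\label{app:jacobian}

Let $C\colon y^2+hy=f$ be a smooth curve of genus two over $\OO$ with ordinary reduction. Let $I_2,I_4,I_6,I_{10}$ be the Igusa--Clebsch invariants of the sextic $4f+h^2=\sum g_ix^i$, so that
\[
I_2=-240g_0g_6+40g_1g_5-16g_2g_4+6g_3^2 .
\]
Igusa's invariants $J_2,\dots,J_{10}$ are defined by
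\begin{gather*}
I_2=8J_2,\qquad I_4=4J_2^2-96J_4,\qquad I_6=8J_2^3-160J_2J_4-576J_6,\\
4J_8=J_2J_6-J_4^2,\qquad I_{10}=4096J_{10}.
\end{gather*}
They lie in $\OO$, and $J_{10}$ is a unit because $C$ is smooth \cite{Ig,Li}.

If $p\le3$, then $J_2$ is a unit as well. For $p=3$ we have $J_2\equiv g_2g_4-g_1g_5$, which is the determinant of the Cartier--Manin matrix. For $p=2$ and $h=\sum h_ix^i$ we have $J_2\equiv(h_0h_3+h_1h_2)^2$, which is the discriminant of the binary cubic $h$. In both cases, the reduction of $C$ is ordinary exactly if this quantity does not vanish.

By Kumar's theorem \cite[Theorem 11]{Ku}, a Shioda--Inose partner of the Jacobian of $C$ over $\ol K$ is
\[
y^2=x^3-\Bigl(\frac{I_4}{12}+\frac1t\Bigr)x+\frac{I_2}{24\,t}+\frac{I_2I_4-3I_6}{108}+\frac{I_{10}}4\,t ,
\]
where we have divided Kumar's equation by $t^6$. We have
\[
\frac{I_4}{12}=\frac{J_2^2-24J_4}3,\qquad
\frac{I_2I_4-3I_6}{108}=\frac{2J_2^3-72J_2J_4+432J_6}{27}.
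\]
The substitution $x\mapsto x+J_2/3$ therefore gives
\[
y^2=x^3+J_2x^2+\Bigl(8J_4-\frac1t\Bigr)x+16J_6+1024J_{10}\,t .
\]
Replacing $(x,y,t)$ by $(4x,8y,t/16)$, we obtain
\begin{equation}\label{kumar}
y^2=x^3+\frac{J_2}4x^2+\Bigl(\frac{J_4}2-\frac1t\Bigr)x+\frac{J_6}4+J_{10}\,t .
\end{equation}
For odd $p$, this is an equation \eqref{W} over $\OO$ with $B_2=J_2$ and $(c,d,e)=(-1,0,J_{10})$, as required.

For $p=2$, we replace each $J_{2i}$ by $J_{2i}/J_2^i\in\OO$. This amounts to rescaling the sextic over $\ol K$, which does not change $C_{\ol K}$. We may thus assume that $J_2=1$, and then $J_6=J_4^2+4J_8$. Now \eqref{kumar} arises by completing the square in
\[
y^2+xy+J_4\,y=x^3-\frac xt+J_8+J_{10}\,t .
\]
This is an equation \eqref{W} over $\OO$ with $B_2=1$ and $(c,d,e)=(-1,0,J_{10})$. The proof of proposition \ref{integral} is complete. \qed

\end{document}
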